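\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\tpa}{{\sffamily TPA}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Optimal use of interpolating sets for high dimensional integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tootsie Pop Algorithm of Huber and Schott approximates the ratio $e^\lambda$ of the measures of two sets with $O(\lambda^2\epsilon^{-2}\ln(1/\delta))$ samples. For Gibbs distributions, better bounds are known in terms of $\lambda$ and the range of the Hamiltonian. Here the number of samples needed is determined for each individual problem, in a setting that covers both cases. It is governed by one number $D\le\lambda+1$. A two-sided version of the algorithm replaces $\lambda^2$ by $(1+D)^2$, at the price of a search cost that is free of $\epsilon$ and $\delta$. A matching lower bound holds on every instance with $D\ge1$, and the exact constant as $\epsilon\to0$ is found as well. As an application, the worst case complexity for integer Hamiltonians is determined up to a constant factor in all parameters.
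\end{abstract}

\section{Introduction}

A high dimensional integral is often computed by joining it to an easy one through a family of intermediate problems. Consider known weights $w_\beta(x)\ge0$, indexed by $\beta\in I=[\beta_-,\beta_+]$, and an unknown measure $\nu$. Set
\[
Z(\beta)=\int w_\beta\,d\nu,\qquad \lambda=\ln\big(Z(\beta_+)/Z(\beta_-)\big).
\]
A {\em sample} is a draw from the distribution $P_\beta$ with density $p_\beta=w_\beta/Z(\beta)$, at any $\beta\in I$ that the algorithm chooses. Nested sets correspond to $w_\beta(x)=\one(x\le\beta)$, and Gibbs distributions to $w_\beta(x)=e^{\beta x}$.

For $\epsilon,\delta\in(0,1)$, an $(\epsilon,\delta)$ {\em randomized approximation scheme} (RAS) returns $\hat\lambda$ such that, for every $\nu$, $|\hat\lambda-\lambda|\le\ln(1+\epsilon)$ with probability at least $1-\delta$. It is {\em omnithermal} if this accuracy holds for all of the values $\ln(Z(\beta)/Z(\beta_+))$ at once. Its running time $T$ is the number of samples drawn.

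Write $P_\beta g$ and $\sigma_\beta(g)$ for the mean and standard deviation of $g$ under $P_\beta$, and abbreviate the subscripts $\beta_\pm$ to $\pm$. Define the {\em length} of the instance by
\begin{equation}
D=\sup\{P_+g-P_-g:\ g\text{ bounded},\ \sigma_\beta(g)\le1\text{ for all }\beta\in I\}.
\end{equation}
Under the conditions listed in Section~\ref{SEC:alg}, the length controls the running time in the following ways.
\begin{itemize}
\item There is an omnithermal RAS, requiring no knowledge of $D$ or $\lambda$, with
\[
\E(T)=O\big((1+D)^2\epsilon^{-2}\ln(2/\delta)+(1+D)\ln(2+\lambda)\big)
\]
(Theorem~\ref{THM:main}).
\item Every RAS pays the first term on {\em every} instance with $D\ge1$, once $\epsilon$ and $\delta$ are below absolute constants (Theorem~\ref{THM:lower}). The second term is needed on some instances (Theorem~\ref{THM:integer}).
\item As $\epsilon\to0$, the locally minimax running time is $(\chi_\delta D^2+o(1))\epsilon^{-2}$, where $\chi_\delta$ is the $1-\delta$ quantile of the square of a standard normal (Theorem~\ref{THM:exact}). For nested sets with $\lambda\ge\ln2$, $D=\lambda+1-\ln2$.
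\item For Hamiltonians with values in $\{0,\ldots,h\}$ and $\lambda\le q$, the optimal worst case running time is (Theorem~\ref{THM:integer})
\[
\Theta\Big(\min\{q^2,\ q\ln(2+h^2/q),\ h^2\}\,\epsilon^{-2}\ln(2/\delta)+h\ln^+(q/h^2)\Big).
\]
\end{itemize}

\paragraph{Previous work}
The Tootsie Pop Algorithm (\tpa) of Huber and Schott~\cite{hs} gives an omnithermal RAS for nested sets with $\E(T)=\Theta(\lambda^2\epsilon^{-2}\ln(1/\delta))$ when $\lambda\ge1$. Huber~\cite{gpas} later refined its Poisson estimator.

More is known for Gibbs distributions with $\lambda\le q$ and Hamiltonian in $\{0\}\cup[1,h]$. Following \v{S}tefankovi\v{c}, Vempala and Vigoda~\cite{svv}, Huber~\cite{huber} and Kolmogorov~\cite{kol}, the bound $O(\min\{q^2,q\ln h\}\epsilon^{-2}\ln(1/\delta))$ was made omnithermal by Harris and Kolmogorov~\cite{hk}. Parallel versions appear in~\cite{hklyz}. Guo, Liu, Yang, Yin and Zhang~\cite{guo} recently reached $O(q\epsilon^{-2}\ln h)$ without adaptivity, and built instances on which $\Omega(\min\{q^2,q\ln h\}\epsilon^{-2})$ samples are needed. This settles the worst case for real valued Hamiltonians.

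For integer Hamiltonians a gap remained. The additional upper bound in~\cite{hk} is $O(h^2\ln(h)\epsilon^{-2}\ln(1/\delta)+h\ln q)$, the factor $\ln h$ being absent when the counts are log-concave. The lower bound there is $\Omega(\min\{q,h^2\}\epsilon^{-2}\ln(1/\delta))$. The results here recover the sample bounds of~\cite{hk} for the partition function, close this gap, and replace worst case optimality by optimality on each instance.

Several ideas are borrowed. The lower bound of~\cite{guo} reweights one particular instance by a function whose endpoint means are far apart and whose variance is uniformly small, and $D$ is the best that this device can give. Comparing two distributions through their overlap goes back to Bennett~\cite{bennett}. Noisy binary search for a temperature at which a given value is near the median is used in~\cite{hk}. The role of thermodynamic length in free energy estimation is classical~\cite{crooks,shenfeld}, although that length can greatly exceed $D$ (see Section~\ref{SEC:apps}).

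\paragraph{The two-sided Tootsie Pop Algorithm}
Ordinary \tpa{} moves by about one unit of $\ln Z$ per step, even when the distribution hardly changes. The method given here removes a known factor from the weights first. After rescaling, the regions under two weight functions can overlap heavily although their measures were originally far apart. Their intersection is then a common center for two shells, and \tpa{} is run from both sides. The counts remain exactly Poisson, so a poor choice of temperatures costs time but never accuracy.

\subsection{Organization}
Section~\ref{SEC:alg} gives the procedure and the basic properties of $D$, and Section~\ref{SEC:apps} evaluates $D$ in applications. Section~\ref{SEC:balanced} builds the schedule, and Section~\ref{SEC:running} bounds the running time. Section~\ref{SEC:lower} contains the lower bounds, Section~\ref{SEC:exact} finds the exact constant, and Section~\ref{SEC:conc} lists what remains open. Throughout, $c$ and $C$ denote positive absolute constants.

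\section{The two-sided Tootsie Pop Algorithm}
\label{SEC:alg}

The variable $x$ ranges over a Borel subset of $\mathbf R$, and $\beta_-<\beta_+$ may be infinite. Three conditions are required.
\begin{enumerate}
\item For each $x$, $w_\beta(x)$ is nondecreasing and right continuous in $\beta$, and any jump is a jump up from $0$.
\item For $b\le\beta$, the ratio $w_b(x)/w_\beta(x)$ is nonincreasing in $x$, where $0/0=0$.
\item $Z$ is positive, finite and continuous on $I$.
\end{enumerate}
Conditions 1 and 3 make $w_\beta$ and $p_\beta$ continuous in $L^1(\nu)$.

Recall how \tpa{} treats a nested family of sets whose measure varies continuously from a shell down to a center. A run starts at the shell, draws a point from the current set, and moves to the infimum of the sets containing that point. It stops when a point lands in the center. By~\cite[Section 2]{hs}, the log measures of the intermediate sets visited in $k$ runs form a Poisson point process of rate $k$, on the interval between the log measures of the center and the shell.

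A {\em link} is a triple $(b,\beta,m)$ with $b\le\beta$ and $w_b(m)>0$. For $t\in[b,\beta]$ put $v_t=w_t/w_t(m)$. By Condition 2, $v_t(x)$ is nondecreasing in $t$ when $x\ge m$ and nonincreasing in $t$ when $x\le m$. Hence
\begin{equation}
\label{EQ:split}
v_t=\min(v_t,v_\beta)+\min(v_t,v_b)-\min(v_b,v_\beta).
\end{equation}
Let $F(t)$, $G(t)$ and $V$ be the $\nu$-integrals of the three minima. The regions under the graphs of $\min(v_t,v_\beta)$ form a nested family with continuous measure $F(t)$, and its shell is the region under $v_\beta$. The regions under $\min(v_t,v_b)$ form a second such family, whose shell is the region under $v_b$. Both have the same center, of measure $V$. Set
\[
a=V/F(\beta),\qquad a'=V/G(b).
\]
Integrating (\ref{EQ:split}) gives
\begin{equation}
\label{EQ:link}
\frac{Z(t)}{Z(\beta)}=\frac{w_t(m)}{w_\beta(m)}\;a\left[\frac{F(t)}V+\frac{G(t)}V-1\right],
\end{equation}
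and at $t=b$ the bracket equals $1/a'$.

A point of the first shell is obtained by drawing $X$ from $P_\beta$ and a height uniformly from $[0,v_\beta(X)]$. Points of the smaller sets are obtained from these by rejection. A run then ends at the first shell point that lies in the center, so it uses $1/a$ samples on average. Likewise a run in the second family uses $1/a'$ samples from $P_b$ on average.

A {\em schedule} is a list of links $(\beta_i,\beta_{i-1},m_i)$, $i=1,\ldots,n$, with $\beta_0=\beta_+$ and $\beta_n=\beta_-$. Given a schedule and an integer $k$, proceed as follows.
\begin{enumerate}
\item Run \tpa{} $k$ times in both families of every link.
\item Estimate each ratio $F_i(t)/V_i$ or $G_i(t)/V_i$ by $e^{N/k}$, where $N$ counts the intermediate sets visited between the center and the set with index $t$. This includes $1/a_i$ and $1/a_i'$.
\item Substitute into (\ref{EQ:link}) and multiply along the schedule to get an estimate $\hat R(t)$ of $R(t)=Z(t)/Z(\beta_+)$.
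\end{enumerate}

\begin{thm}
\label{THM:poisson}
Let $S=\sum_i(1/a_i+1/a_i')$ and $\Lambda=\sum_i\ln(1/(a_ia_i'))$. The procedure uses $kS$ samples on average, and the total number of intermediate sets visited is Poisson with mean $k\Lambda$. For $\eta>0$,
\[
\Pr\Big(\sup_{t\in I}\big|\ln(\hat R(t)/R(t))\big|>8\eta\Big)\le2\exp\Big(-\frac{k\eta^2}{2\Lambda+\eta}\Big).
\]
\end{thm}

\begin{proof}
Lay the $2n$ independent point processes end to end, first the $F$ families in order and then the $G$ families in order. The result is a rate $k$ Poisson process $N(s)$ on $[0,\Lambda]$. By the maximal form of Bernstein's inequality, $\sup_s|N(s)/k-s|\le\eta$ except with the stated probability. In that event the length of every subinterval is estimated to within $2\eta$.

Let $t$ lie in link $i$. Apart from known terms, $\ln R(t)$ consists of $-\sum_{j\le i}\ln(1/a_j)$, of $\sum_{j<i}\ln(1/a_j')$, and of the logarithm of the bracket in (\ref{EQ:link}). Each sum is the length of one subinterval. For the bracket, if $f,g\ge1$ then $f+g\le2(f+g-1)$, and so
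\[
e^{2\eta}(f+g)-1\le(2e^{2\eta}-1)(f+g-1)\le e^{4\eta}(f+g-1).
\]
Both the true ratios and their estimates are at least 1, so this bounds the error in either direction by $4\eta$. The errors total $8\eta$.
\end{proof}

\subsection{Measuring the length of a family}

Let $d(b,\beta)$ be the total variation distance between $P_b$ and $P_\beta$, and let $\rho(b,\beta)=\int\sqrt{p_bp_\beta}\,d\nu$. It is standard that $1-\rho\le d\le\sqrt{1-\rho^2}$. An {\em upper set} is a half line unbounded above. Part (iv) below is known~\cite{nish}.

\begin{lem}
\label{LEM:order}
Let $b\le t\le\beta$, let $U$ be an upper set, and write $\rho=\rho(b,\beta)$.
\begin{enumerate}
\item[(i)] $P_b(U)\le P_\beta(U)$, and the difference equals $d(b,\beta)$ for some $U$.
\item[(ii)] $\rho\le\rho(b,t)\rho(t,\beta)$.
\item[(iii)] $P_b(U)P_\beta(U^c)\le\rho^2$.
\item[(iv)] $\rho\,|P_\beta g-P_bg|\le\sqrt{1-\rho^2}\,(\sigma_b(g)+\sigma_\beta(g))$ for bounded $g$.
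\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $p_b/p_\beta$ is nonincreasing. For (ii), $\rho$ is the mean under $P_t$ of the product of $\sqrt{p_b/p_t}$ and $\sqrt{p_\beta/p_t}$. These are monotone in opposite directions, so their covariance is at most $0$.

For $x\in U$ and $y\notin U$, Condition 2 gives $p_b(x)p_\beta(y)\le p_b(y)p_\beta(x)$. The left side is thus at most the geometric mean of the two sides, and integrating gives (iii).

Finally, the Cauchy--Schwarz inequality gives
\[
\Big|\int(g-P_bg)\sqrt{p_bp_\beta}\,d\nu\Big|=\Big|\int(g-P_bg)\sqrt{p_b}\,(\sqrt{p_\beta}-\rho\sqrt{p_b})\,d\nu\Big|\le\sigma_b(g)\sqrt{1-\rho^2}.
\]
Exchange $b$ and $\beta$ and subtract the two integrals to get (iv).
\end{proof}

Call $[b,\beta]$ {\em separated} if $d(b,\beta)\ge1/10$. Let $\ell$ be the largest number of separated intervals in $I$ with disjoint interiors. It is finite, since $d(b,\beta)\le1-Z(b)/Z(\beta)$.

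\begin{lem}
\label{LEM:length}
It holds that $c\ell\le D<\ell+1$. Moreover, there is a bounded $g$ with $P_+g-P_-g\ge\ell/10$ such that for each $\beta$ there is an integer $j$ with
\[
P_\beta(|g-j|\ge n)\le C(0.99)^n\quad\text{for all }n\ge0.
\]
\end{lem}

\begin{proof}
Starting from $\beta_-$, cut $I$ whenever the distance $d$ from the previous cut reaches $1/10$. This gives at most $\ell+1$ pieces, each with $\rho\ge0.9$. If all $\sigma_\beta(g)\le1$, then by (iv) the mean of $g$ changes by at most $2\sqrt{0.19}/0.9<0.97$ on each piece. So $D<\ell+1$.

Now take separated intervals $[b_i,\beta_i]$, $i=1,\ldots,\ell$, in increasing order, and upper sets $U_i$ with $P_{\beta_i}(U_i)-P_{b_i}(U_i)\ge1/10$. Let $g=\sum_i\one_{U_i}$. By (i), $P_+g-P_-g\ge\ell/10$. Fix $\beta$, and let $j$ count the $i$ with $\beta_i\le\beta$. Each separated interval has $\rho^2\le0.99$. Also $P_{b_i}(U_i^c)$ and $P_{\beta_i}(U_i)$ are at least $1/10$. So (ii) and (iii) give
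\begin{align*}
P_\beta(U_i)&\le10\rho(\beta,b_i)^2\le10(0.99)^{i-j-2}&&(i\ge j+2),\\
P_\beta(U_i^c)&\le10\rho(\beta_i,\beta)^2\le10(0.99)^{j-i}&&(i\le j).
\end{align*}
If $g(x)\ge j+n$, then $x\in U_i$ for some $i\ge j+n$. If $g(x)\le j-n$, then $x\notin U_i$ for some $i\le j-n+1$. Summing gives the tail bound. In particular $\sigma_\beta(g)\le C$, so $D\ge c\ell$.
\end{proof}

\section{Applications}
\label{SEC:apps}

\subsection{Nested sets}
Let $A(\beta)$ be nested sets with $\mu(A(\beta))$ continuous, as in~\cite{hs}, reindexed so that $I$ is bounded. Record a point $Y$ of the shell by its level $x=\inf\{\beta\in I:Y\in A(\beta)\}$. Let $\nu$ be the image of $\mu$ under this map, and $w_\beta(x)=\one(x\le\beta)$. The three conditions hold, and $Z(\beta)=\mu(A(\beta))$. Nested sets are the longest families with a given $\lambda$.

\begin{thm}
\label{THM:nested}
Every instance satisfies $D\le\sqrt{e^\lambda-1}$ if $\lambda\le\ln2$, and $D\le\lambda+1-\ln2$ if $\lambda\ge\ln2$. For nested sets these are equalities.
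\end{thm}

\begin{proof}
Let all $\sigma_\beta(g)\le1$. For $b<\beta$, $P_\beta$ is a mixture that gives weight $\alpha=Z(b)/Z(\beta)$ to $P_b$. Decomposing the variance of this mixture yields
\begin{equation}
\label{EQ:mix}
(P_\beta g-P_bg)^2\le(\alpha^{-1}-1)\big(\sigma_\beta(g)^2-\alpha\sigma_b(g)^2\big).
\end{equation}
This proves the first bound. For the second, put $s_0=\lambda-\ln2$. Descend from $\beta_+$ in $n$ steps that each lower $\ln Z$ by $r=s_0/n$, and let $u_0,\ldots,u_n\le1$ be the variances met. By (\ref{EQ:mix}), step $i$ changes the mean by at most $[e^r-1+u_{i-1}-e^{-r}u_i]/2$. These total at most $n\sinh r+(1-u_n)/2$. The remaining step to $\beta_-$ has $\alpha=1/2$ and contributes at most $\sqrt{u_n}\le(1+u_n)/2$. Letting $n\to\infty$ gives $D\le s_0+1$.

For nested sets let $y=-\ln R(x)$. Under $P_\beta$ it has the law of $\min(s+E,\lambda)$, where $s=-\ln R(\beta)$ and $E$ is exponential with mean 1. If $\lambda\le\ln2$, a multiple of $\one(y=\lambda)$ attains the bound. Otherwise take
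\[
g=\min(y,s_0)+2\cdot\one(y=\lambda).
\]
For $s\ge s_0$, $g$ takes two values that differ by 2, so its variance is at most 1. For $s\le s_0$, given $s+E\ge s_0$, $g$ has the same mean $s_0+1$ and variance 1 as $s+E$, and otherwise $g=s+E$. So $g$ has mean $s+1$ and variance 1. Hence $P_-g-P_+g=(s_0+2)-1$, and $-g$ attains the bound.
\end{proof}

\subsection{Gibbs distributions}
Here $x\ge0$ is the value of the Hamiltonian, $\nu$ counts the states with each value, and $w_\beta(x)=e^{\beta x}$, with $w_{-\infty}(x)=\one(x=0)$. The Ising model is an example. For $z=\ln Z$, the mean and variance of $X$ under $P_\beta$ are $z'(\beta)$ and $z''(\beta)$. The derivative of $P_\beta g$ is the covariance of $g$ and $X$, so
\begin{equation}
\label{EQ:thermo}
D\le\int_I\sqrt{z''(\beta)}\,d\beta.
\end{equation}

\begin{thm}
\label{THM:gibbs}
Let $h\ge1$ and $P_+X\le h$. If $\nu$ is supported on $\{0\}\cup[1,\infty)$, then $D\le1+\sqrt{\lambda\ln(2h)}$. If $\nu$ is supported on the nonnegative integers, then $D\le1+10k+\sqrt{\lambda\ln(h/k)}$ for every $k\in(0,h]$.
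\end{thm}

\begin{proof}
The length of an interval is at most the sum of the lengths of its pieces. Split $I$ according to whether $z'\ge k$. On the piece where this holds, (\ref{EQ:thermo}) and Cauchy--Schwarz bound the length by
\[
\Big(\int z'\int z''/z'\Big)^{1/2}\le\sqrt{\lambda\ln(h/k)}.
\]
For the first claim take $k=1/2$. On the other piece $P_\beta(X=0)\ge1/2$, so $Z$ changes by a factor of at most 2, and Theorem~\ref{THM:nested} bounds the length by 1. For the second claim, $z'=\sum_{j\ge1}P_\beta(X\ge j)$ rises by at least $1/10$ across each separated interval. The other piece therefore has $\ell\le10k$, and Lemma~\ref{LEM:length} applies.
\end{proof}

Particular instances can be shorter. When counting the independent sets of a graph with $n$ vertices, $I=[-\infty,0]$ and $z'(\beta)\le ne^\beta$. The interval $[-j-1,-j]$ contributes at most $\sqrt{ne^{-j}}$ to (\ref{EQ:thermo}), so $D^2=O(n)$, whereas $q\ln h$ is of order $n\ln n$.

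The thermodynamic length on the right of (\ref{EQ:thermo}) can itself be far too large. Put mass 1 at $0$ and mass $1/n$ at each of $2,4,\ldots,2^n$, with $I=[-\infty,0]$. Then $\lambda=\ln2$, so $D\le1$. However, each interval $[-2^{1-j},-2^{-j}]$, $1\le j\le n$, contributes at least $c/\sqrt n$ to the integral.

\section{Well-balanced schedules}
\label{SEC:balanced}

The goal is a schedule with $S=O(1+D)$. One outside result is needed, the noisy binary search of Karp and Kleinberg~\cite{kk} (see also~\cite{gp}). Given coins with unknown heads probabilities $1=\pi_0\ge\pi_1\ge\cdots\ge\pi_J=0$, it uses $O(\ln J)$ flips on average and returns $j\in\{1,\ldots,J\}$. With probability at least $3/4$, $\pi_{j-1}\ge0.2$ and $\pi_j\le0.3$.

Start with $\beta=\beta_+$, and repeat the following step until $\beta=\beta_-$.
\begin{enumerate}
\item Let $m$ be the median of five samples from $P_\beta$.
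\item Put $b_0=\beta$ and $b_j=\min\{t\in I:w_t(m)\ge e^{-j}w_\beta(m)\}$ for $j\ge1$. Coin $0$ has $\pi_0=1$. For $j\ge1$, coin $j$ has $\pi_j=P_{b_j}(X\ge m)$ if $b_j>\beta_-$, and $\pi_j=0$ otherwise.
\item For rounds $r=1,2,\ldots$, run the search with $J=2^{2^r}$, treating coin $J$ as always tails, to get a candidate $j$. Flip coins $j-1$ and $j$ another $1000r$ times each. Accept $j$ and stop if the fractions of heads are at least $0.15$ and at most $0.35$ respectively.
\item Add the link $(b_j,\beta,m)$ and replace $\beta$ by $b_j$.
\end{enumerate}
The $\pi_j$ are nonincreasing by Lemma~\ref{LEM:order}(i), and a flip costs at most one sample. Call a step {\em productive} if $b_j=\beta_-$ or $[b_j,\beta]$ is separated.

\begin{lem}
\label{LEM:step}
Conditionally on the past, a step uses $O(\ln(2+\lambda))$ samples on average, satisfies $\E[(1/a+1/a')^2]\le C$, and is productive with probability at least $1/4$.
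\end{lem}

\begin{proof}
Fix $m$, and begin with the cost. Suppose $j\ge1$ and $t<b_j$. By Condition 2, $w_t(x)\le e^{-j}w_\beta(x)$ for $x\ge m$, so $P_t(X\ge m)\le e^{\lambda-j}$. Letting $t$ increase to $b_j$ shows that $\pi_j\le e^{\lambda-j}$. Thus $\pi_J<0.3$ once $J\ge\lambda+3$. From then on, the guarantee of the search and Hoeffding's inequality show that each round accepts with probability at least $(3/4)(1-2e^{-5})>2/3$. Round $r$ costs $O(2^r)$, so the expected cost is $O(\ln(2+\lambda))$.

Next consider the overlap. Since $v_\beta\le v_{b_j}$ for $x\le m$, it follows that $a\ge P_\beta(X\le m)$. Also $w_{b_{j-1}}(m)\le e\,w_{b_j}(m)$, by the continuity in Condition 1, and $Z(b_j)\le Z(b_{j-1})$. Therefore
\[
\pi_{j-1}\int v_{b_j}\,d\nu\le e\,\pi_{j-1}\int v_{b_{j-1}}\,d\nu\le e\int v_\beta\,d\nu.
\]
The last inequality is trivial for $j=1$, and otherwise holds because $v_{b_{j-1}}\le v_\beta$ for $x\ge m$. Hence $a'\ge a\pi_{j-1}/e$.

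With $n=1000r$, a candidate having $\pi_{j-1}=p\le2^{-15}$ is accepted in round $r$ with probability at most $2^np^{0.15n}\le2^{-n}p^2$. So the accepted index has $\E(\pi_{j-1}^{-2}\mid m)\le2^{30}+1$. For the median of five samples, $P_\beta(X\le m)\le y$ has probability at most $10y^3$. So $\E[P_\beta(X\le m)^{-2}]\le C$, and the second claim follows.

Finally, with probability at least $1/2$ the sample median is at most a true median, and then $P_\beta(X\ge m)\ge1/2$. Given $m$, the chance of accepting an index with $\pi_j>0.4$ is at most $\sum_re^{-5r}<1/2$. If $P_\beta(X\ge m)\ge1/2$ and $\pi_j\le0.4$, the step is productive.
\end{proof}

\begin{thm}
\label{THM:schedule}
The schedule is built with $O((1+D)\ln(2+\lambda))$ samples on average, and $\E(S^2)=O((1+D)^2)$.
\end{thm}

\begin{proof}
Divide the steps into stages, each ending with a productive step. There are at most $\ell+1$ stages. A stage reaches its $n$th step with probability at most $(3/4)^{n-1}$. It therefore has at most 4 steps on average, and by Minkowski's inequality its contribution to $S$ has $L^2$ norm at most $C\sum_n(3/4)^{(n-1)/2}$. Sum over the stages and use $c\ell\le D$.
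\end{proof}

\section{Running time}
\label{SEC:running}

The right value of $k$ depends on the unknown $\Lambda$, so two phases are used, as in~\cite{hs}. Build a schedule as in Section~\ref{SEC:balanced}, and then run the procedure of Section~\ref{SEC:alg} twice.
\begin{description}
\item[Phase I] Use $k_1=\lceil8\ln(2/\delta)\rceil$. If $N$ intermediate sets are visited, put $\hat\Lambda=1+2N/k_1$.
\item[Phase II] With $\eta=\ln(1+\epsilon)/8$, use $k_2=\lceil3\hat\Lambda\eta^{-2}\ln(4/\delta)\rceil$ and output $\hat R$.
\end{description}

\begin{thm}
\label{THM:main}
This is an omnithermal $(\epsilon,\delta)$-RAS, and
\[
\E(T)\le C\big[(1+D)^2\epsilon^{-2}\ln(2/\delta)+(1+D)\ln(2+\lambda)\big].
\]
\end{thm}

\begin{proof}
Condition on the schedule. The event $\hat\Lambda<\Lambda$ requires $\Lambda>1$ and $N\le k_1\Lambda/2$, so its probability is at most $e^{-k_1/8}\le\delta/2$. Otherwise $2\Lambda+\eta\le3\hat\Lambda$, and by Theorem~\ref{THM:poisson} Phase II fails with probability at most $\delta/2$.

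Since $\E(\hat\Lambda)=1+2\Lambda\le3S$, the phases use $S(k_1+\E(k_2))=O(S^2\epsilon^{-2}\ln(2/\delta))$ samples on average. Now average over the schedule using Theorem~\ref{THM:schedule}.
\end{proof}

\section{Lower bounds}
\label{SEC:lower}

For bounded $g$, the measure $\nu_\theta=e^{\theta g}\nu$ is another instance with the same support. Let $\Delta=P_+g-P_-g$ and $\kappa_\beta(\theta)=\ln P_\beta e^{\theta(g-P_\beta g)}\ge0$. The value to be estimated under $\nu_\theta$ is
\begin{equation}
\label{EQ:tilt}
\lambda_\theta=\lambda+\theta\Delta+\kappa_+(\theta)-\kappa_-(\theta).
\end{equation}
If an algorithm draws $X_s$ at index $\beta_s$, the likelihood ratio of its execution under $\nu_\theta$ against $\nu$ is
\begin{equation}
\label{EQ:lr}
L_\theta=\exp\Big(\theta W-\sum_{s\le T}\kappa_{\beta_s}(\theta)\Big),\qquad W=\sum_{s\le T}\big(g(X_s)-P_{\beta_s}g\big).
\end{equation}

\begin{lem}
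\label{LEM:three}
Let $\theta>0$. Suppose that $\sigma_\beta(g)\le\sigma$ and $\kappa_\beta(\pm\theta)\le\kappa$ for all $\beta$, and that $\theta\Delta-\kappa>\epsilon$. Then on $\nu$, every $(\epsilon,\delta)$-RAS satisfies
\[
\theta\sigma\sqrt{\E(T)}+\kappa\E(T)\ge\ln(1/(2\delta)).
\]
\end{lem}

\begin{proof}
Assume $\E(T)<\infty$. By (\ref{EQ:tilt}), an output $\hat\lambda\le\lambda$ is wrong for $\nu_\theta$, and an output $\hat\lambda>\lambda$ is wrong for $\nu_{-\theta}$. Hence
\[
2\delta\ge\E\min(L_\theta,L_{-\theta})\ge\E\exp(-\theta|W|-\kappa T).
\]
Apply Jensen's inequality, and note that the stopped martingale $W$ has $\E(W^2)\le\sigma^2\E(T)$.
\end{proof}

\begin{thm}
\label{THM:lower}
There is an absolute $\epsilon_0\in(0,0.1]$ such that the following holds for $\epsilon\le\epsilon_0$ and $\delta\le1/4$. On every instance with $\ell\ge1$, and in particular on every instance with $D\ge1$, every $(\epsilon,\delta)$-RAS has
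\[
\E(T)\ge c(1+D)^2\epsilon^{-2}\ln(2/\delta).
\]
\end{thm}

\begin{proof}
Take $g$ from Lemma~\ref{LEM:length}. Its exponential tails give absolute constants $K$ and $\theta_0$ such that $\sigma_\beta(g)^2\le K$ and $\kappa_\beta(\theta)\le K\theta^2$ for $|\theta|\le\theta_0$. Let $\theta=2\epsilon/\Delta\le20\epsilon/\ell$. For small $\epsilon_0$, $\theta\le\theta_0$ and $K\theta^2<\epsilon$. By Lemma~\ref{LEM:three}, $y=\theta\sqrt{K\E(T)}$ satisfies $y+y^2\ge\ln(1/(2\delta))\ge\ln2$. So $y^2\ge c\ln(2/\delta)$. To finish, use $1+D\le3\ell$.
\end{proof}

The proof only needs correctness on $\nu_{\pm\theta}$, and these have $|\lambda_{\pm\theta}-\lambda|\le3\epsilon$.

\subsection{Example: integer Hamiltonians}

\begin{thm}
\label{THM:integer}
Let $q\ge2$, let $h\ge1$ be an integer, and let $\epsilon\le\epsilon_0$ and $\delta\le1/4$. Consider all Gibbs instances supported on $\{0,\ldots,h\}$ with $\lambda\le q$. The least possible worst case value of $\E(T)$, over schemes correct on this class, is
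\[
\Theta\big(Q\epsilon^{-2}\ln(2/\delta)+h\ln^+(q/h^2)\big),\qquad Q=\min\{q^2,\ q\ln(2+h^2/q),\ h^2\},
\]
where $\ln^+=\max(\ln,0)$. The upper bound is omnithermal.
\end{thm}

\begin{proof}
Theorem~\ref{THM:nested}, and Theorem~\ref{THM:gibbs} with $k=\min(h,\sqrt q)$, give $(1+D)^2=O(Q)$. If $q\le h^2$, then $Q\ge q$, and the search cost in Theorem~\ref{THM:main} is $O(Q)$. If $q>h^2$, then $Q=\Theta(h^2)$, and the search cost is $O(h^2+h\ln(q/h^2))$. This proves the upper bound.

Both lower bounds use one construction. Take integers $0=x_0<\cdots<x_n\le h$ with gaps $y_i=x_i-x_{i-1}$. Take reals $\gamma_0<t_1<\gamma_1<\cdots<t_n<\gamma_n$ such that $t_i$ is at distance at least $2/y_i$ from both neighbors. Set $\nu(x_0)=1$, $\nu(x_i)=\nu(x_{i-1})e^{-t_iy_i}$ and $I=[\gamma_0,\gamma_n]$. Under $P_{\gamma_i}$ the masses fall by a factor of at least $e^2$ with each step away from $x_i$, so $P_{\gamma_i}(x_i)>3/4$. Consequently
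\begin{equation}
\label{EQ:constr}
\ell\ge n,\qquad\Big|\lambda-\sum_iy_i(\gamma_n-t_i)\Big|\le\ln(4/3)<0.3.
\end{equation}

{\em The first term.} If $Q<256$, apply Theorem~\ref{THM:lower} to the instance on $\{0,1\}$ with $\beta_-=-\infty$ and $\lambda=1$. Otherwise let $n=\lfloor\sqrt Q/16\rfloor$. For a real $k\ge1$, take $y_i=1+\lfloor x_{i-1}/k\rfloor$, and make the distances exactly $2/y_i$. Then $x_n+k\le k(1+1/k)^n$, and
\[
\lambda\le0.3+4\sum_ix_i/y_i\le0.3+8kn.
\]
So the instance and its two perturbations lie in the class provided that
\[
n\le\min\{k\ln(1+h/k),\ q/(16k)\}.
\]
If $q\ge h^2$, this holds with $k=h$. If $q<h^2$, put $L=\ln(2+h^2/q)>1$ and $k=\max(1,\sqrt{q/L})\le\sqrt q$. Then $k\ln(1+h/k)\ge kL/2\ge\sqrt{qL}/2$ and $q/k=\min(q,\sqrt{qL})$, so it holds again. Theorem~\ref{THM:lower} and $D\ge cn$ give the first term.

{\em The second term.} Let $J=\lfloor q/(2h^2)\rfloor$. If $J<100$, the second term is dominated by the first. Otherwise take $n=h$, $x_i=i$ and $\gamma_i=i(J+3)$. Let the $t_i-\gamma_{i-1}$ be independent and uniform on $\{2,\ldots,J+1\}$. All of these instances have $\lambda\le q$. By (\ref{EQ:constr}), rounding $\hat\lambda$ reveals $\sum_it_i$ with probability at least $3/4$. By Fano's inequality, the mutual information between $t_i$ and the execution, given the other $t_j$, is at least $(3/4)\ln J-\ln2$.

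Given $\one(X\ge i)$, the law of a sample $X$ does not depend on $t_i$. So each sample adds at most the conditional entropy of this indicator to the information about $t_i$. Suppose the sample is drawn at $\beta\in[\gamma_{j-1},\gamma_j]$ and $i\ne j$. By Lemma~\ref{LEM:order}(i) and the geometric decay above, the indicator equals $\one(i<j)$ except with probability at most $2e^{-2|i-j|}$, whatever the $t$'s are. These entropy bounds sum over $i$ to at most $C$. The chain rule now gives $h((3/4)\ln J-\ln2)\le C\,\E(T)$, where the expectation includes the choice of the instance.
\end{proof}

Since $D=O(h)$ on this class, taking $q$ large shows that the search term in Theorem~\ref{THM:main} cannot be dropped.

\section{The exact constant}
\label{SEC:exact}

Let $\psi$ be the distribution function of the square of a standard normal. It is concave on $[0,\infty)$, and $\psi(\chi_\delta)=1-\delta$. To rule out schemes tuned to a single instance, let $T^*(\nu)$ be the supremum of $\E(T)$ over the instances $e^f\nu$ with $\sup|f|\le\sqrt\epsilon$.

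Dividing the weights by $w_+$ and replacing $\nu$ by $P_+$ changes nothing. So in this section $w_+=1$, $Z(\beta_+)=1$ and $p_\beta\le e^\lambda$.

A {\em design} is a finite list $(\beta_i,f_i)_{i=1}^n$, possibly empty, of indices and bounded functions. With $f_i^\circ=f_i-P_{\beta_i}f_i$, its {\em cost} is
\[
\Phi=\sigma_+\Big(p_--\sum_if_i^\circ p_{\beta_i}\Big)+\sum_i\sigma_{\beta_i}(f_i).
\]
The next lemma is a form of Elfving's duality~\cite{elfving} in optimal design.

\begin{lem}
\label{LEM:dual}
There is a fixed countable list of designs whose costs have infimum at most $D$ on every instance.
\end{lem}

\begin{proof}
Work in the mean zero subspace of $L^2(P_+)$. Let $\mathcal K$ be the convex hull of the functions $(f-P_\beta f)p_\beta$ with $\beta\in I$, $f$ bounded and $\sigma_\beta(f)\le1$. This set is symmetric, and its polar consists of the $g$ with all $\sigma_\beta(g)\le1$. Truncation does not increase variances, so each such $g$ has $|P_+[g(p_--1)]|\le D$. By the bipolar theorem, $p_--1$ lies in the closure of $D\mathcal K$. (If $D=0$ then $p_-=1$.) This gives designs with cost at most $D+\gamma$ for every $\gamma>0$.

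The cost is continuous in each $\beta_i$, and in each $f_i\in L^2(P_+)$. So it suffices to use a countable dense set of indices, and step functions with rational values and breakpoints.
\end{proof}

\begin{thm}
\label{THM:exact}
Fix $\delta\in(0,1/2)$, and let $\epsilon\to0$.
\begin{enumerate}
\item[(a)] There are $(\epsilon,\delta)$-RAS's with $\limsup\epsilon^2T^*(\nu)\le\chi_\delta D^2$ for every $\nu$.
\item[(b)] Any $(\epsilon,\delta)$-RAS's have $\liminf\epsilon^2T^*(\nu)\ge\chi_\delta D^2$ for every $\nu$.
\item[(c)] On $\nu$ itself, they have $\liminf\epsilon^2\E(T)\ge\big(\sqrt{1+2\ln(1/(2\delta))}-1\big)^2D^2$.
\end{enumerate}
\end{thm}

The constants in (a) and (c) are both asymptotic to $2D^2\ln(1/\delta)$ as $\delta\to0$.

\begin{proof}[Proof of (a)]
Fix $\gamma>0$, and put $\Gamma=(1+\gamma)\chi_\delta\epsilon^{-2}$ and $M=\lceil\ln(1/\epsilon)\rceil$. The {\em candidates} are the empty design and those among the first $M$ designs that have $n\le M$ and all $|f_i|\le M$. The scheme is as follows.
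\begin{enumerate}
\item Use Theorem~\ref{THM:main} with parameters $(\epsilon^{2/3},\epsilon)$ to estimate $Z$ by $\hat Z$. If $\hat Z<1/M$ at $\beta_-$ or at an index of a candidate, fall back on a fresh run of Theorem~\ref{THM:main} with parameters $(\epsilon,\delta/2)$. Otherwise put $\hat p_\beta=w_\beta/\hat Z(\beta)$.
\item For each candidate, let $\phi_i$ be $f_i$ minus an empirical estimate of $P_{\beta_i}f_i$ accurate to $\epsilon^{2/3}$. Put $\beta_0=\beta_+$ and $\phi_0=\hat p_--\sum_{i\ge1}\phi_i\hat p_{\beta_i}$. All $|\phi_i|\le3M^3$. For $0\le i\le n$, estimate $\sigma_{\beta_i}(\phi_i)$ to within $\epsilon^{1/3}$ by an empirical standard deviation, and add $2\epsilon^{1/3}$ to get $s_i$.
\item Choose the candidate that minimizes $s=\sum_{i\ge0}s_i$. Average $\phi_i$ over $\lceil s_is\Gamma\rceil$ fresh samples from $P_{\beta_i}$, and let $H$ be the sum of the $n+1$ averages. Estimate $Z(\beta_-)$ by $\hat Z(\beta_-)H$.
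\end{enumerate}
By Hoeffding's inequality, $M^{O(1)}\epsilon^{-4/3}$ samples make all estimates in Step 2 accurate except with probability $\epsilon$. Condition on accurate outcomes in Steps 1 and 2, with no fallback. The definition of $\phi_0$ gives
\[
\E(H)=\frac{Z(\beta_-)}{\hat Z(\beta_-)}-\sum_{i\ge1}\Big(\frac{Z(\beta_i)}{\hat Z(\beta_i)}-1\Big)P_{\beta_i}\phi_i,
\]
and the sum is at most $M\epsilon^{4/3}=o(\epsilon)$ in absolute value. The variable $\sqrt\Gamma(H-\E(H))$ has variance at most $\sum_is_i/s=1$. It is a sum of independent terms, each bounded by $6M^3\epsilon^{-2/3}\Gamma^{-1/2}=o(1)$. The Berry--Esseen theorem, or Chebyshev's inequality when the variance is small, gives
\[
\Pr\big(\Gamma(H-\E(H))^2>(1+\gamma/2)\chi_\delta\big)\le1-\psi((1+\gamma/2)\chi_\delta)+o(1).
\]
None of these $o(1)$ terms depends on $\nu$. The limit of the right side is less than $\delta$, and the deviation allowed for $H$ is a fixed fraction of $\epsilon$ less than 1. Steps 1 and 2 fail with probability at most $2\epsilon$. So the scheme is an $(\epsilon,\delta)$-RAS for all $\epsilon$ below a threshold that depends only on $\gamma$ and $\delta$. Let $\gamma$ decrease to $0$ slowly enough with $\epsilon$, and use Theorem~\ref{THM:main} for large $\epsilon$.

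Now fix $\nu$ and a design from the list, with cost $\Phi$. The following estimates are uniform over $e^f\nu$ with $\sup|f|\le\sqrt\epsilon$. Steps 1 and 2 use $o(\epsilon^{-2})$ samples on average. For small $\epsilon$ the design is a candidate. If both steps are accurate, there is no fallback and this candidate has $s\le\Phi+o(1)$, so Step 3 uses at most $(\Phi^2+o(1))\Gamma$ samples. Otherwise the remaining expected work is $O(M^8\epsilon^{-2})$, and this has probability at most $2\epsilon$. Hence $\limsup\epsilon^2T^*(\nu)\le\chi_\delta\Phi^2$, and Lemma~\ref{LEM:dual} completes the proof.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
Fix a bounded $g$ with all $\sigma_\beta(g)\le1$ and $\Delta>0$. It suffices to prove both claims with $\Delta$ in place of $D$. Uniformly in $\beta$,
\[
\kappa_\beta(\theta)=\theta^2\sigma_\beta(g)^2/2+O(|\theta|^3).
\]
Part (c) follows from Lemma~\ref{LEM:three} with $\sigma=1$ and $\theta=(1+\gamma)\epsilon/\Delta$, on letting $\gamma\to0$.

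Part (b) is a local minimax argument in the style of H\'ajek~\cite{hajek}. Index the instances $\nu_\theta$ by $u=\theta\Delta/\epsilon$, and put $\tau=\epsilon^2T/\Delta^2$ and $\hat u=(\hat\lambda-\lambda)/\epsilon$. Suppose that $\epsilon^2T^*(\nu)\le t\Delta^2$ along a sequence $\epsilon\to0$. Fix $\gamma\in(0,1)$ and $A>0$, and let $r=1+\gamma$. For $u$ in a fixed bounded set and small $\epsilon$, three things hold. First, $\E_u(\tau)\le t$. Second, by (\ref{EQ:tilt}) a correct output has $|\hat u-u|\le r$. Third, on $\{\tau\le A\}$, (\ref{EQ:lr}) gives uniformly
\[
L_u=(1+o(1))\tilde L_u,\qquad\tilde L_u=\exp(u\tilde W-u^2Y/2),
\]
where $\tilde W$ and $Y\in[0,\tau]$ do not depend on $u$.

As a function of $s\ge0$, $\tilde L_{\hat u+s}+\tilde L_{\hat u-s}$ is proportional to $\cosh(\alpha s)e^{-s^2Y/2}$ for some $\alpha$. The factor $\cosh(\alpha s)$ is nondecreasing, so for $B>r$,
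\[
\frac{\int_{|u-\hat u|\le r}\tilde L_u\,du}{\int_{|u-\hat u|\le B}\tilde L_u\,du}\le\frac{\int_0^re^{-s^2Y/2}\,ds}{\int_0^Be^{-s^2Y/2}\,ds}.
\]
The right side is nondecreasing in $Y$ and equals $\psi(r^2Y)/\psi(B^2Y)$ for $Y>0$. So $B$ can be fixed to make it at most $\psi(r^2Y)+\gamma$ for all $Y\ge0$.

Integrate the probability of a correct output with $\tau\le A$ over $|u|\le K$, and let $K'=K+B+2$. Markov's inequality, the last display and the concavity of $\psi$ give
\begin{align*}
2K(1-\delta-t/A)&\le\E\Big[\one(\tau\le A,\ |\hat u|\le K+2)\int_{|u-\hat u|\le r}L_u\,du\Big]\\
&\le(1+o(1))\int_{-K'}^{K'}\E_u[\psi(r^2\tau)+\gamma]\,du\\
&\le(1+o(1))\,2K'\big(\psi(r^2t)+\gamma\big).
\end{align*}
Let $\epsilon\to0$, then $A,K\to\infty$, and then $\gamma\to0$. This leaves $\psi(t)\ge1-\delta$, that is, $t\ge\chi_\delta$.
\end{proof}

For nested sets, $k$ runs of ordinary \tpa{} use $k(\lambda+1)$ samples on average and estimate $\lambda$ with variance $\lambda/k$. With the best choice of $k$, this amounts to about $\chi_\delta\lambda(\lambda+1)\epsilon^{-2}$ samples. For $\lambda\ge\ln2$, Theorems~\ref{THM:nested} and~\ref{THM:exact} show that the optimum has the smaller factor $(\lambda+1-\ln2)^2$ in place of $\lambda(\lambda+1)$.

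\section{Conclusions and further work}
\label{SEC:conc}

The quadratic running time of \tpa{} is of the right order on every family of nested sets with $\lambda\ge1$. For other families, the saving that is possible is measured by $D$.

Some questions remain. When $D<1$, optimality is proved only in the limit $\epsilon\to0$. The scheme of Theorem~\ref{THM:exact} searches through a list of designs and is not meant for practical use, so a simple scheme with the same constant would be valuable. Finally, the schedule here is built sequentially, while the algorithm of~\cite{guo} uses a single round of sampling. It would be interesting to know how few rounds suffice to reach the bound of Theorem~\ref{THM:main}.

\end{document}
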